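\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\cl}[1]{\overline{A}^{\mathrm{#1}}}

\title[Comparing integral closures of idempotent semirings]
{A short proof of the comparison theorem for integral closures of idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedenberg and Mincheva proved that, under three hypotheses, the integral closures of an idempotent semiring defined by polynomials, by modules, and by valuations coincide. We give a short proof from the definitions, which uses only one of the three hypotheses. It consists of one application of Zorn's lemma and one of the pigeonhole principle. We also shorten the proof of their Cayley-Hamilton theorem. An example shows that the remaining hypothesis cannot be dropped, and answers a question from their paper.
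\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Integrality in an extension of rings can be detected by monic polynomials, by finitely generated faithful modules, or by valuations. Each test has a counterpart for the additively idempotent semirings of tropical geometry, where the three may give different answers. One would therefore like to know when they agree.

Tolliver \cite{Tol16} introduced versions of the first two tests, and showed that the module test agrees with the valuative one when the ambient semiring is generated by units. Friedenberg and Mincheva \cite{FM26b} refined these notions and proved a comparison theorem, \cite[Theorem 1.4]{FM26b}, identifying all three. That theorem is the subject of this paper.

Their proof has two halves. The first leads from valuations to modules. It starts from the Jo\'o-Mincheva description of the radical of a congruence \cite{JM18}, develops Tolliver's reductions and contractions, and shows that cancellativity of the radical passes to a contraction. The second half leads from modules to polynomials. It uses a Cayley-Hamilton theorem, whose proof rests on an involution of Straubing \cite{Str83}. Other Cayley-Hamilton theorems for semirings appear in \cite{Rut64}, \cite{Gro10}, and \cite{IR11}.

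\subsection{Results}

Let $A\subseteq R$ be an extension of additively idempotent semirings. Following \cite{FM26b}, we write $\cl{J}$, $\cl{D}$, and $\cl{Q}$ for the sets of J-integral, D-integral, and quasi-integral elements, and $\cl{V}$ for the valuative integral closure. The sets $\cl{aQ}$ and $\cl{wQ}$ are variants of $\cl{Q}$. All six are recalled in Definition~\ref{def:integral}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Suppose that, for each $s\in R$, the downward closure of $As$ is a finitely generated $A$-module. Then
\[
\cl{J}=\cl{D}=\cl{Q}=\cl{V}.
\]
If $R$ is moreover cancellatively generated, these sets also equal $\cl{aQ}$ and $\cl{wQ}$.
\end{theorem}

This contains \cite[Theorem 1.4]{FM26b} and its six-term form \cite[Theorem 6.21]{FM26b}. Both assume, besides the finiteness condition, that $R$ is cancellatively generated and that the radical $\sqrt{\Delta_R}$ of its trivial congruence is cancellative.

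The proof is organized around one inequality.

\begin{prop}[Proposition~\ref{prop:criterion}]
In any extension $A\subseteq R$, an element $x$ lies in $\cl{V}$ if and only if $1+xs\leq as$ for some $s\in R$ and $a\in A$.
\end{prop}

The criterion used in \cite{Tol16} and \cite{FM26b} amounts to $xs\leq as$ with $s\neq0$. It needs hypotheses on $R$, because $s$ might vanish modulo a prime congruence and might generate an unfaithful module. The summand $1$ rules out both possibilities. The proposition could also be deduced from the description of radicals in \cite{JM18}, but we prove it directly in under a page. This replaces the first half of the earlier proof. For the second half we only need that a walk of length $n$ on $n$ vertices repeats a vertex (Lemma~\ref{lem:walk}). No result from the literature is used in the proof of Theorem~\ref{intro:main}.

Although we do not need the Cayley-Hamilton theorem \cite[Theorem 1.1]{FM26b}, it is of independent interest, and we show that it can be proved without an involution.

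\begin{theorem}[Theorem~\ref{thm:CH}]
Let $B$ be a square matrix over an additively idempotent semiring, with characteristic polynomial $p$. Deleting any one term of $p$ leaves $p(B)$ unchanged.
\end{theorem}

In Section~\ref{sec:apps} we recover \cite[Theorems 1.2 and 1.3, Corollary 6.18]{FM26b} in a few lines each. We then give an extension with $\cl{D}\neq\cl{V}$ that satisfies the two hypotheses we have removed. This answers the first part of \cite[Question 6.23]{FM26b} in the negative.

\section{Preliminaries}

\textbf{Standing assumption:} Semirings are commutative, have an identity $1$ and an absorbing element $0$, and satisfy $1+1=1$. In an extension $A\subseteq R$ we assume $1\neq0$.

A semiring is ordered by setting $f\leq g$ when $f+g=g$. Both operations are monotone, $0$ is the least element, and sums are least upper bounds. The \emph{downward closure} of a subset consists of the elements lying below one of its members. A subset is \emph{downward-closed} if it equals its downward closure. We write $\B$ for the semiring $\{0,1\}$.

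An element $c\neq0$ is \emph{cancellative} if $cf=cg$ implies $f=g$. Such an element also cancels from inequalities, since $cf\leq cg$ means $c(f+g)=cg$. A semiring is \emph{cancellative} if its nonzero elements are, and \emph{cancellatively generated} if each element is a finite sum of cancellative elements.

A \emph{congruence} is an equivalence relation compatible with both operations. A congruence $P$ on $R$ is \emph{prime} if $R/P$ is nonzero, cancellative, and totally ordered. The intersection of the prime congruences is denoted $\sqrt{\Delta_R}$. We use the same letter for an element and for its image in a quotient.

It is convenient to specify a quotient by its order. A \emph{compatible preorder} on a semiring is a transitive relation $\preceq$ that contains $\leq$ and for which $f\preceq g$ implies $f+h\preceq g+h$ and $fh\preceq gh$ for all $h$.

\begin{lemma}\label{lem:preorder}
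For each compatible preorder $\preceq$ on a semiring $S$ there is a quotient of $S$ in which $f\leq g$ holds exactly when $f\preceq g$.
\end{lemma}

\begin{proof}
The relation $f\preceq g\preceq f$ is a congruence. It identifies $f+g$ with $g$ exactly when $f+g\preceq g$, which is equivalent to $f\preceq g$.
\end{proof}

\section{Notions of integrality and first properties}

Fix an extension $A\subseteq R$. For $s\in R$, the downward closure of $As$ is the $A$-module
\[
M_s:=\{m\in R\,:\,m\leq as\text{ for some }a\in A\}.
\]
The downward closure of $As_1+\cdots+As_n$ is $M_{s_1+\cdots+s_n}$. So the $M_s$ are precisely the submodules of $R$ that \cite{FM26b} calls \emph{finite as downward-closed $A$-modules}.

Let $A\langle x\rangle$ be the smallest downward-closed sub-semiring of $R$ containing $A$ and $x$. A module is \emph{faithful} if distinct scalars act on it by distinct maps.

\begin{definition}[{\cite[Section 3]{FM26b}}]\label{def:integral}
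An element $x\in R$ belongs to
\begin{itemize}
\item $\cl{J}$ if $x^n\leq a_0+a_1x+\cdots+a_{n-1}x^{n-1}$ for some $n\geq1$ and $a_i\in A$;
\item $\cl{D}$ if $x\leq y$ for some $y\in\cl{J}$;
\item $\cl{V}$ if $x\leq1$ in $R/P$ for every prime congruence $P$ such that all $a\in A$ satisfy $a\leq 1$ in $R/P$;
\item $\cl{Q}$ (resp.\ $\cl{aQ}$, resp.\ $\cl{wQ}$) if some $M_s$ is an $A\langle x\rangle$-submodule of $R$ that is faithful (resp.\ annihilated by no nonzero scalar, resp.\ nonzero).
\end{itemize}
\end{definition}

It is immediate that $\cl{J}\subseteq\cl{D}$ and $\cl{Q}\subseteq\cl{aQ}\subseteq\cl{wQ}$.

\begin{lemma}\label{lem:stable}
The module $M_s$ is an $A\langle x\rangle$-submodule of $R$ if and only if $xs\in M_s$.
\end{lemma}

\begin{proof}
The condition is necessary because $s\in M_s$. If it holds, then $\{r\in R: rM_s\subseteq M_s\}$ is a downward-closed sub-semiring containing $A$ and $x$.
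\end{proof}

\section{Walks and the Cayley-Hamilton theorem}

Let $B=(b_{ij})$ be an $n\times n$ matrix over a semiring. A \emph{walk} of length $k\geq0$ is a sequence $i_0,\ldots,i_k$ of \emph{vertices} in $\{1,\ldots,n\}$, and its \emph{weight} is $b_{i_0i_1}\cdots b_{i_{k-1}i_k}$. Thus $(B^k)_{ij}$ is the sum of the weights of the walks of length $k$ from $i$ to $j$.

We pass from modules to polynomials by shortening walks, a standard device in max-plus linear algebra.

\begin{lemma}\label{lem:walk}
Let $A\subseteq R$ be an extension and let $x\in R$. If some faithful $A[x]$-module $N$ is finitely generated over $A$, then $x\in\cl{J}$.
\end{lemma}

\begin{proof}
Choose generators $m_1,\ldots,m_n$ of $N$ over $A$ and a matrix $B$ over $A$ with $xm_i=\sum_jb_{ij}m_j$. Then $x^km_i=\sum_j(B^k)_{ij}m_j$ for all $k$.

A walk of length $n$ visits some vertex twice. The portion between the two visits has weight at most $a:=(1+\sum_{i,j}b_{ij})^n$, and removing it leaves a shorter walk with the same endpoints. Hence $B^n\leq a(I+B+\cdots+B^{n-1})$ entrywise.

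Put $g=a(1+x+\cdots+x^{n-1})$. Then $x^n+g$ and $g$ act in the same way on each $m_i$, and so on $N$. By faithfulness $x^n+g=g$, that is, $x^n\leq g$.
\end{proof}

The next theorem is not used later. The \emph{characteristic polynomial} of $B$ is the permanent $p(X)=\operatorname{perm}(B+XI)=\sum_{k=0}^nd_kX^k$. The two moves in the proof are those of Straubing \cite{Str83}. Because addition is idempotent, there is no need to choose among them so as to obtain a bijection.

\begin{theorem}\label{thm:CH}
The matrix $B$ satisfies the bend relations of $p$. That is, $p(B)=\sum_{m\neq k}d_mB^m$ for each $0\leq k\leq n$.
\end{theorem}

\begin{proof}
Expanding the permanent shows that $d_k$ is the sum of the weights of all families $\sigma$ of disjoint simple cycles (loops allowed) that cover exactly $n-k$ vertices. So $(d_kB^k)_{ij}$ is the sum of the weights of the pairs $(\sigma,W)$, where $\sigma$ is such a family and $W$ is a walk of length $k$ from $i$ to $j$. Here the weight of a family or pair is the product of the weights of its members. By idempotence, it suffices to show that each such weight is also a summand of $(d_mB^m)_{ij}$ for some $m\neq k$.

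If $W$ meets a cycle of $\sigma$, remove that cycle from $\sigma$ and insert it into $W$ at a common vertex. This gives a pair of the same weight with $m>k$.

Otherwise the $k+1$ entries of $W$ lie among the $k$ vertices not covered by $\sigma$, so two are equal. A closest pair of equal entries bounds a simple cycle disjoint from $\sigma$. Moving it from $W$ to $\sigma$ gives a pair of the same weight with $m<k$.
\end{proof}

\section{Integral closure in arbitrary semirings}

We now prove the criterion for $\cl{V}$. Several of its ingredients have precedents. The initial preorder defines Tolliver's contraction \cite[Lemma 6.3]{Tol16}. Steps 1 and 2 test a maximal congruence against the same two kinds of quotient as the proof of \cite[Theorem 3.9]{JM18}. Step 3 adapts the classical argument that produces valuation rings from maximal subrings; see \cite[Section 6]{Fri23} for a version for preordered semifields. The gain comes from the choice of the inequality to be avoided, which makes each step a short computation.

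\begin{prop}\label{prop:criterion}
Let $A\subseteq R$ be an extension and let $x\in R$. Then $x\in\cl{V}$ if and only if $1+xs\leq as$ for some $s\in R$ and $a\in A$.
\end{prop}

\begin{proof}
Suppose $1+xs\leq as$, and let $P$ be a prime congruence with $A\leq1$ in $R/P$. In that quotient $1\leq s$ and $xs\leq s$. So $s$ is nonzero there, and cancelling it gives $x\leq1$.

Now suppose that no such $s$ and $a$ exist. Call a congruence on $R$ \emph{good} if, in its quotient, $A\leq1$ and no element $s$ satisfies $1+xs\leq s$. The compatible preorder ``$f\leq ag$ for some $a\in A$'' gives a good congruence by Lemma~\ref{lem:preorder}. The union of a nonempty chain of good congruences is good, since an inequality in a quotient says that a single pair lies in the congruence. So there is a maximal good congruence $P$.

From now on we work in $S=R/P$. Taking $s=1$ shows that $x\not\leq1$, and in particular $S$ is nonzero. To conclude that $x\notin\cl{V}$, it remains to show that $S$ is cancellative and totally ordered. By maximality and Lemma~\ref{lem:preorder},
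\begin{equation}\tag{$*$}\label{eq:max}
\text{if $\preceq$ is a compatible preorder on $S$ other than $\leq$, then $1+xs\preceq s$ for some $s\in S$.}
\end{equation}

\emph{Step 1: if $xt\leq t$ then $t=0$.} Let $f\preceq g$ mean that $f\leq g+rt$ for some $r\in S$. This is a compatible preorder with $t\preceq0$. If $t\neq0$, then \eqref{eq:max} gives $1+xs\leq s+rt$ for some $r$ and $s$. But then $1+x(s+rt)\leq s+rt$, which is impossible because $P$ is good.

\emph{Step 2: $S$ is cancellative.} Fix $u\in S$, and let $f\preceq g$ mean that $uf\leq ug$. If this compatible preorder differs from $\leq$, then \eqref{eq:max} gives $u+x(us)\leq us$ for some $s$. Step 1 shows that $us=0$, and so $u=0$. Thus every nonzero $u$ is cancellative. In particular, powers of nonzero elements are nonzero.

\emph{Step 3: $S$ is totally ordered.} Suppose that $p$ and $q$ are incomparable, hence nonzero, and put $w=p+q$. Let $f\preceq g$ mean that $fp^n\leq gw^n$ for some $n\geq0$. This is a compatible preorder: transitivity follows by adding exponents, and compatibility with sums follows from $p^n\leq w^n$. Also $q\preceq p$, because $qp\leq pw$. So \eqref{eq:max} gives $(1+xs)p^n\leq sw^n$ for some $s$ and $n$. Since $p^n\neq0$ we have $s\neq0$, and cancelling $s$ from $xsp^n\leq sw^n$ gives
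\[
xp^n\leq w^n.
\]
By symmetry, $xq^m\leq w^m$ for some $m$. Each term $p^iq^j$ in the expansion of $w^{n+m}$ has $i\geq n$ or $j\geq m$, and so $xw^{n+m}\leq w^{n+m}$. Step 1 now gives $w^{n+m}=0$, contradicting $w\neq0$.
\end{proof}

The comparison theorem follows. As in \cite[Lemma 5.6]{Tol16}, we use that a submodule of $R$ containing $1$ is faithful.

\begin{theorem}\label{thm:main}
Let $A\subseteq R$ be an extension of additively idempotent semirings.
\begin{enumerate}
\item We always have $\cl{J}\subseteq\cl{D}\subseteq\cl{V}\subseteq\cl{Q}$.
\item If each $M_s$ is a finitely generated $A$-module, then $\cl{J}=\cl{D}=\cl{V}=\cl{Q}$.
\item If $R$ is cancellatively generated, then $\cl{Q}=\cl{aQ}=\cl{wQ}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $x\in\cl{D}$, say $x\leq y$ and $y^n\leq\sum_{i<n}a_iy^i$ with $a_i\in A$. Put $s=\sum_{i<n}y^i$ and $a=1+\sum_i a_i$. Then $1+xs\leq s+y^n\leq as$, so $x\in\cl{V}$ by Proposition~\ref{prop:criterion}.

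If $x\in\cl{V}$, the same proposition gives an $s$ such that $M_s$ contains both $xs$ and $1$. Then $M_s$ is an $A\langle x\rangle$-module by Lemma~\ref{lem:stable}, and it is faithful because it contains $1$. So $x\in\cl{Q}$.

(2) If $x\in\cl{Q}$, then some $M_s$ is a faithful module over $A\langle x\rangle$, hence over $A[x]$. It is finitely generated over $A$ by hypothesis, so $x\in\cl{J}$ by Lemma~\ref{lem:walk}.

(3) If $s\neq0$, then $M_s$ contains a cancellative element $c\leq s$. Distinct scalars act differently on $c$, so $\cl{wQ}\subseteq\cl{Q}$.
\end{proof}

\section{Applications and an example}\label{sec:apps}

We first deduce Theorems 1.2 and 1.3 of \cite{FM26b}.

\begin{coro}
Let $A\subseteq R$ be an extension, and let $X$ be the set of those $x\in R$ for which some faithful $A[x]$-module is finitely generated over $A$. The downward closure of $X$ is $\cl{D}$.
\end{coro}

\begin{proof}
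Lemma~\ref{lem:walk} gives $X\subseteq\cl{J}$, so it suffices to bound each $y\in\cl{J}$ by an element of $X$. Choose $n\geq1$ and $a\geq1$ in $A$ with $y^n\leq a(1+y+\cdots+y^{n-1})$, and put $z=y+a$. Then $y^n\leq az^{n-1}$, so $z^n=y^n+az^{n-1}=az^{n-1}$. Thus the faithful $A[z]$-module $A[z]$ is generated over $A$ by $1,z,\ldots,z^{n-1}$, and $y\leq z\in X$.
\end{proof}

\begin{coro}
If $R$ is cancellative, all six sets of Definition~\ref{def:integral} equal the downward closure of $A$.
\end{coro}

\begin{proof}
If $x\in\cl{wQ}$, then $xs\leq as$ for some $s\neq0$ and $a\in A$, so $x\leq a$. Any element below a member of $A$ lies in $\cl{J}$, with $n=1$. Now apply Theorem~\ref{thm:main}(1).
\end{proof}

The hypothesis on the radical is useful when no finiteness is assumed. A cancellatively generated semiring has no zero divisors, so the case $R=R_0$ of the next statement contains \cite[Corollary 6.18]{FM26b}.

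\begin{coro}\label{coro:radical}
Suppose that $R_0$ has no zero divisors and that $R_0/\sqrt{\Delta_{R_0}}$ is cancellative. Let $R\supseteq R_0$ be a localization at a set of cancellative elements. Then $\cl{V}=\cl{Q}=\cl{aQ}=\cl{wQ}$ for every sub-semiring $A\subseteq R$.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:main}(1) it suffices to show $\cl{wQ}\subseteq\cl{V}$. Let $xs\leq as$ with $s\neq0$ and $a\in A$. Choose a unit $d$ of $R$ with $dx,da,ds\in R_0$, so that $(dx)(ds)\leq(da)(ds)$ in $R_0$. The map $R_0\to\B$ sending all nonzero elements to $1$ is a homomorphism and defines a prime congruence. Hence $ds$ is nonzero modulo $\sqrt{\Delta_{R_0}}$, and cancelling it shows that $dx\leq da$ modulo every prime congruence on $R_0$. Each prime congruence $P$ on $R$ restricts to one on $R_0$, so $x\leq a$ in $R/P$. Thus $x\in\cl{V}$.
\end{proof}

\begin{remark}
The tropical coordinate semirings in \cite[Theorem 1.5]{FM26b} satisfy the hypotheses on $R_0$; see \cite[Section 2]{FM26b}. For the radical this is a theorem of \cite{FM26a}, which we do not reprove. Given that input, Corollary~\ref{coro:radical} yields \cite[Theorem 1.5]{FM26b} without the further step of showing that monomials are cancellative modulo a bend congruence.
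\end{remark}

Finally, we show that the finiteness hypothesis of Theorem~\ref{intro:main} cannot be omitted, even when the other two hypotheses of \cite[Theorem 1.4]{FM26b} hold.

\begin{example}
Let $\rho:\B[x^{\pm1},u^{\pm1}]\to\B[u^{\pm1}]$ be the substitution $x\mapsto1$. Write $f\sim g$ if $f=g$, or if $\rho(f)=\rho(g)$ and this polynomial has at least two terms. Having at least two terms is preserved by adding any polynomial and by multiplying by a nonzero one, so $\sim$ is a congruence. Let $R$ be the quotient and let $A=\B$. Then $\rho$ descends to $R$, and $\B[x^{\pm1}]$ embeds in $R$.

Every element of $R$ is a sum of units, so $R$ is cancellatively generated. For the same reason a nonzero element stays nonzero, hence cancellative, modulo every prime congruence. So $R/\sqrt{\Delta_R}$ is cancellative.

For $s=1+u$ we have $1+xs+s\sim s$. Hence $x\in\cl{V}$ by Proposition~\ref{prop:criterion}.

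On the other hand, let $y\in\cl{J}$, so that $y^n\leq1+y+\cdots+y^{n-1}$ for some $n\geq1$. For a Laurent polynomial in one variable over $\B$, such an inequality forces the polynomial to be constant, as one sees from the largest and smallest exponents. Applying this to $\rho(y)$ shows that $y\in\B[x^{\pm1}]$, and applying it to $y$ then shows that $y\in\B$. Therefore $\cl{J}=\cl{D}=\B$, and $x\in\cl{V}\setminus\cl{D}$.\hfill$\diamondsuit$
\end{example}

\end{document}
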